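# Fixation probabilities of deleterious mutants on undirected graphs are hard to approximate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Moran process on finite undirected graphs, started from one mutant of constant relative fitness $r$. Under the birth–death updating, Díaz, Goldberg, Mertzios, Richerby, Serna and Spirakis gave a fully polynomial randomized approximation scheme for the fixation probability when $r\ge1$. We settle the remaining case. For every fixed $r\in(0,1)$, it is NP-hard to approximate the fixation probability within a factor exponential in the number of vertices, even on simple unweighted graphs of bounded degree. The same holds under the death–birth updating. For bounded degree, this is optimal up to the constant in the exponent. We treat the process on a network of cliques as a perturbation of the process on isolated cliques, and we correct the harmonic functions of the latter by potentials. The resulting bounds show that the fixation probability encodes the size of a minimum vertex cover.

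## 1. Introduction

This paper asks whether one can efficiently estimate the probability that a deleterious mutant takes over a structured population. The setting is the spatial form of Moran's model [16] due to Lieberman, Hauert and Nowak [14].

Let $G=(\mathsf V,\mathsf E)$ be a finite, connected and simple graph on $N\ge2$ vertices. A configuration $\xi\in\{1,0\}^{\mathsf V}$ places a mutant (1) or a resident (0) at each vertex. The fitness $\varphi(z)$ of the individual at $z$ is $r>0$ for a mutant and $1$ for a resident. Under the *birth–death updating*, an individual chosen with probability proportional to fitness copies its type to a uniformly chosen neighbor. Under the *death–birth updating*, a uniformly chosen individual adopts the type of a neighbor chosen with probability proportional to fitness. After a time change, the two chains are spin systems in which $y$ flips at the respective rates

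$$
c(y,\xi)=\sum_{z\sim y:\ \xi(z)\ne\xi(y)}\frac{\varphi(z)}{\deg z},
\qquad
c(y,\xi)=\frac{\sum_{z\sim y:\ \xi(z)\ne\xi(y)}\varphi(z)}{\sum_{z\sim y}\varphi(z)}. \tag{1.1}
$$

Both are voter models when $r=1$, and both end in one of the constant configurations $\mathbf 1$ and $\mathbf 0$. Write $\rho(\xi)$ for the probability of ending in $\mathbf 1$ from $\xi$, and identify $\xi$ with its set of mutants. The *fixation probability* of $G$ is

$$
f_r(G)=\frac1N\sum_{y\in\mathsf V}\rho(\{y\}).
$$

The linear system that determines $f_r(G)$ has $2^N$ unknowns, so one looks for approximations. A *fully polynomial randomized approximation scheme* (FPRAS) returns, with probability at least $2/3$, an estimate with relative error at most $\epsilon$, in time polynomial in $N$ and $1/\epsilon$. For the birth–death updating, Díaz et al. [8] obtained an FPRAS for fixation when $r\ge1$, and one for extinction for every $r>0$. Faster schemes were found by Chatterjee, Ibsen-Jensen and Nowak [4] and by Goldberg, Lapinskas and Richerby [11].

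These algorithms rest on simulation, and they leave open the case of fixation with $r<1$. There simulation cannot succeed, because $f_r(G)$ is smaller than every inverse power of $N$ on all large graphs [11]. Smallness does not by itself make the problem difficult: on regular graphs, the birth–death updating gives $f_r(G)=(1-r^{-1})/(1-r^{-N})$ exactly [14].

The published hardness results that we know concern other questions. Ibsen-Jensen, Chatterjee and Nowak [12] proved hardness for richer models, in which reproduction depends on the surrounding configuration. It is also NP-hard to choose an optimal set of initial mutants [10], or an optimal set of sites at which a mutation is active [3]. The authors of [3] list the complexity of the fixation probability in the standard process as open. Here nothing is optimized, the fitness is constant, and the graph is the only input.

Our method comes from Chen's proof of the benefit-to-cost rules [5], which adapts to finite graphs the voter model perturbations of Cox, Durrett and Perkins [7]. Chen splits the transition kernel into a solvable part and a small signed kernel. He applies the signed kernel to a harmonic function of the solvable part, and identifies the correction to the fixation probability as a $0$-potential. This point of view has led to efficient algorithms at first order in the intensity of selection [2]. We use it to prove hardness at fixed selection.

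Two changes are needed. First, our solvable chain consists of independent Moran processes on large cliques, and the signed kernel comes from a few edges between them. Second, the probability to be estimated is exponentially small, and the number of cliques grows while their sizes stay fixed. An additive error of the kind in [5] is therefore useless. We work instead with products of harmonic functions of single cliques, and put a potential into every factor.

Informally, the mutants must capture the cliques one after another without losing those they already hold. The captures cost about $r^N$ in whatever order they occur, but the cost of defending the captured cliques depends on the order. This picture is familiar from subdivided populations with rare migration (Slatkin [17]). We construct graphs on which the best order is given by a minimum vertex cover.

**Theorem 1.** *Fix $r\in(0,1)$ and either of the two updating mechanisms. There exist $\Delta<\infty$ and $\theta>0$ such that the following problem is NP-hard. Given a connected simple graph $G$ on $N$ vertices with maximum degree at most $\Delta$, compute a number $\hat f$ such that*

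$$
\mathrm e^{-\theta N}f_r(G)\le \hat f\le \mathrm e^{\theta N}f_r(G).
$$

Together with [8], this locates the boundary of approximability.

**Corollary 1.** *Assume $\mathrm{NP}\ne\mathrm{RP}$ and fix a rational $r>0$. Under the birth–death updating, the fixation probability on connected undirected graphs has an FPRAS if and only if $r\ge1$. Under the death–birth updating, it has no FPRAS when $r<1$.*

Even the exponential rate of the fixation probability is out of reach.

**Corollary 2.** *Assume $\mathrm P\ne\mathrm{NP}$, and let $r$ and $\Delta$ be as in Theorem 1. Then $\log(1/f_r(G))$ has no polynomial-time approximation scheme on graphs of maximum degree at most $\Delta$.*

**Remark 1.1.** (1) The factor in Theorem 1 has the best possible order. Suppose that the degrees are at most $\Delta$ and that $\xi$ has $C\ge1$ discordant edges. By (1.1), mutants are gained at rate at least $rC/\Delta$ and lost at rate at most $C$. Hence

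$$
(1+\Delta/r)^{-N}\le f_r(G)\le1, \tag{1.2}
$$

and the constant answer $\hat f=1$ is correct up to a factor exponential in $N$.

(2) Exchange the two types. Theorem 1 then says that, for $r>1$, it is equally hard to approximate the probability that the mutants die out when they start on all vertices but a random one. In particular, the additive approximation for general initial configurations in [4] cannot be made multiplicative for both outcomes unless $\mathrm{NP}=\mathrm{RP}$.

(3) The degree bound $\Delta$ given by the proof is large and depends on $r$. We make no claim about small values of $\Delta$.

Section 2 introduces networks of cliques and the four assumptions under which we work. Section 3 proves a general upper bound and a general lower bound for fixation probabilities on such networks. In Section 4 we apply both bounds to a network built from a cubic graph and deduce Theorem 1 and its corollaries. The assumptions are verified for the two updating mechanisms in Section 5.

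## 2. Perturbations of isolated cliques

From now on $r\in(0,1)$ is fixed, and we put $\sigma=1-\sqrt r$.

Let $L$ and $M$ be positive integers with $L\ge\max(M,2/r)$. A *skeleton* is a finite connected simple graph on a set $U$ of *nodes*. Each node $u$ carries an integer $\ell_u$, and each edge $uv$ carries an integer $k_{uv}=k_{vu}\ge1$. We require

$$
L\le\ell_u\le LM,\qquad \sum_{v\sim u}k_{uv}\le M\qquad(u\in U). \tag{2.1}
$$

The associated graph $G$ consists of disjoint cliques $Q_u$ on $\ell_u$ vertices, together with $k_{uv}$ edges between $Q_u$ and $Q_v$ whenever $u\sim v$. We call these edges *connectors* and their endpoints *ports*. The connectors are chosen pairwise disjoint, which is possible since $L\ge M$. Thus a port in $Q_u$ has degree $\ell_u$, and every other vertex of $Q_u$ has degree $\ell_u-1$.

Given $\xi$, let $j_u$ be the number of mutants in $Q_u$. We call $u$ *resident* if $j_u=0$, *mutant* if $j_u=\ell_u$, *pure* in either case, and *mixed* otherwise.

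We consider a spin system on $G$ with rates $c(y,\xi)$ and generator $\Omega$. We compare it with a reference system, with rates $c^0(y,\xi)$ and generator $\Omega^0$, in which the cliques evolve independently. The assumptions are as follows.

**(A1)** The system $\Omega$ is attractive in the sense of [15]. The states $\mathbf 1$ and $\mathbf 0$ are absorbing, and one of them is reached almost surely.

**(A2)** Under $\Omega^0$, the number of mutants in a clique of size $\ell$ is a birth–death chain absorbed at $0$ and $\ell$. Its downward rates satisfy $\mu_j\ge j(\ell-j)/\ell$. It has a harmonic function $m$ with

$$
m(\ell)=1,\qquad r^\ell\le m(0)\le r^{\ell-1},\qquad r\le\frac{m(j-1)}{m(j)}\le\sqrt r\quad(1\le j\le\ell).
$$

**(A3)** For every node $v$ and every $\xi$,

$$
\sum_{y\in Q_v}|c(y,\xi)-c^0(y,\xi)|\le\frac{2M}{rL}.
$$

**(A4)** For adjacent nodes there are numbers $w(u,v)\in[k_{uv}/(LM),\,k_{uv}/L]$ with the following property. If $v$ is pure and $y\in Q_v$, then $c(y,\xi)=0$ unless a connector joins $y$ to a vertex of the opposite type. If such a vertex exists and lies in $Q_u$, then

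$$
r\,\frac{w(u,v)}{k_{uv}}\le c(y,\xi)\le\frac1r\,\frac{w(u,v)}{k_{uv}}.
$$

Up to a factor $r^{\pm1}$, the number $w(u,v)$ is the rate at which a pure clique $Q_u$ sends migrants to a pure clique $Q_v$ of the other type. Note that $w(u,v)\le Mw(v,u)$.

In the next two propositions, the reference system is the same updating mechanism on the graph without connectors.

**Proposition 2.1.** *The birth–death updating satisfies* (A1)–(A4) *with $w(u,v)=k_{uv}/\ell_u$.*

**Proposition 2.2.** *The death–birth updating satisfies* (A1)–(A4) *with $w(u,v)=k_{uv}/\ell_v$.*

Their proofs are given in Section 5. Sections 3 and 4 use the dynamics only through (A1)–(A4).

## 3. Bounds by potentials

Fix a number $\Lambda\ge1$ and set

$$
\kappa=\frac{r^3\sigma}{8},\qquad \delta=\frac{\kappa}{\Lambda M},\qquad T=\frac{2(1+\log(LM))}{\sigma},\qquad \varepsilon=\frac\delta T .
$$

Throughout this section we assume

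$$
\Lambda r^{L-1}\le\frac\sigma4,\qquad \varepsilon L\ge\frac{64\Lambda M}{r^2\sigma}. \tag{3.1}
$$

Since $T$ grows logarithmically in $L$, these conditions hold for all $L\ge L_0(r,\Lambda,M)$. The threshold does not depend on the number of nodes.

Consider one clique of size $\ell$ under the reference dynamics. Split the harmonic function $m$ as $m=\alpha+\omega$, where

$$
\alpha(j)=\frac{m(j)-m(0)}{1-m(0)},\qquad \omega(j)=m(0)\,\frac{1-m(j)}{1-m(0)}.
$$

Both parts are nonnegative and harmonic. We have $\alpha(0)=\omega(\ell)=0$ and $\alpha(\ell)=1$, and $\omega\le\omega(0)=m(0)$. Let $(J_t)$ be the birth–death chain in (A2), and let $\zeta$ be its absorption time. The correction that we use is the $0$-potential

$$
\chi(i)=\mathbb E_i\int_0^\zeta m(J_t)\,dt .
$$

**Lemma 3.1.** *We have $\chi(0)=\chi(\ell)=0$ and $\Omega^0\chi(j)=-m(j)$ for $0<j<\ell$. Moreover, $0\le\varepsilon\chi\le\delta m$.*

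*Proof.* Only the last inequality needs an argument. Since $m$ is a scale function, the expected time spent at $j\in\{1,\dots,\ell-1\}$, starting from $i$, equals

$$
\frac{\big(m(i\wedge j)-m(0)\big)\big(1-m(i\vee j)\big)}{\big(1-m(0)\big)\,\mu_j\,\big(m(j)-m(j-1)\big)}
\le\frac{m(i)}{\sigma\mu_j\,m(j)} .
$$

Multiplying by $m(j)$ and summing gives

$$
\chi(i)\le\frac{m(i)}{\sigma}\sum_{j=1}^{\ell-1}\frac{\ell}{j(\ell-j)}\le T\,m(i).\qquad\square
$$

For $S\subset U$, let $\partial S$ be the set of ordered pairs $(u,v)$ of adjacent nodes with $u\in S$ and $v\notin S$. We write $S+v$ for $S\cup\{v\}$. The first theorem reduces upper bounds on $\rho$ to an inequality on the skeleton.

**Theorem 3.2.** *Let $\Phi$ be a positive function on the subsets of $U$ with $\Phi(U)=1$. Suppose that $\Lambda^{-1}\le\Phi(S+v)/\Phi(S)\le\Lambda$ for all $S$ and $v$, and that*

$$
\sum_{(u,v)\in\partial S}w(u,v)\,\Phi(S+v)\le\kappa\,\Phi(S)\sum_{(u,v)\in\partial S}w(v,u)\qquad(S\subset U). \tag{3.2}
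$$

*Then, for every vertex $y$,*

$$
\rho(\{y\})\le\frac{2\Lambda}{r}\,\Phi(\varnothing)\,r^{N-|U|}.
$$

*Proof.* In each clique put $\psi^+=\alpha+\varepsilon\chi$ and $\psi^-=\omega+\varepsilon\chi$. A subscript will indicate the clique. Define

$$
W_\xi(S)=\prod_{v\in S}\psi_v^+(j_v)\prod_{v\notin S}\psi_v^-(j_v),\qquad h(\xi)=\sum_{S\subset U}\Phi(S)\,W_\xi(S).
$$

Then $h\ge0$ and $h(\mathbf 1)=1$, and $h(\mathbf 0)=\Phi(\varnothing)\prod_v m_v(0)\le\Phi(\varnothing)r^{N-|U|}$.

For a node $v$, write

$$
h=\psi_v^+(j_v)\,h_v^++\psi_v^-(j_v)\,h_v^-,
$$

where $h_v^+$ and $h_v^-$ do not depend on the configuration in $Q_v$. By the hypothesis on $\Phi$, their ratio lies in $[\Lambda^{-1},\Lambda]$. Lemma 3.1 gives $m\le\psi^++\psi^-\le2m$, and a flip multiplies $m$ by at most $1/r$. Hence, if $\xi^y$ denotes $\xi$ flipped at $y$,

$$
h(\xi^y)\le\frac{2\Lambda}{r}h(\xi),\qquad |h(\xi^y)-h(\xi)|\le\frac{2\Lambda}{r}h(\xi). \tag{3.3}
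$$

We shall prove $\Omega h\le0$. By (A1) and optional stopping this gives $\rho\le h$, and the theorem then follows from (3.3) with $\xi=\mathbf 0$.

Fix $\xi$, and let $\nu$ be its number of mixed nodes. We divide the flips into three groups.

*Flips in mixed cliques.* For a mixed node $v$, the reference rates in $Q_v$ contribute

$$
-\varepsilon\, m_v(j_v)\,(h_v^++h_v^-)\le-\varepsilon h/2
$$

to $\Omega h$, by Lemma 3.1. By (A3) and (3.3), the difference $c-c^0$ contributes at most $4\Lambda Mh/(r^2L)$ in each mixed clique.

*Flips in pure cliques, at ports joined to mixed cliques.* There are at most $\nu M$ such ports. By (A4), each flips at rate at most $1/(rL)$. Their total contribution is at most $2\nu\Lambda Mh/(r^2L)$.

*Flips at connectors between pure cliques.* Let $\mathcal C$ be the set of adjacent pairs $(u,v)$ with $u$ mutant and $v$ resident, and take $(u,v)\in\mathcal C$.

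We have $h=m_v(0)h_v^-$. Since $\omega\le m(0)$ and $m(1)\le m(0)/r$, a flip in $Q_v$ changes $h$ by

$$
\psi_v^+(1)h_v^++\big(\psi_v^-(1)-m_v(0)\big)h_v^-\le\frac{2m_v(0)h_v^++\delta h}{r}.
$$

The connectors between $Q_u$ and $Q_v$ cause such flips at total rate at most $w(u,v)/r$.

We also have $h=h_u^+$. By (A2) and (3.1), a flip in $Q_u$ changes $h$ by

$$
\big(\psi_u^+(\ell_u-1)-1\big)h_u^++\psi_u^-(\ell_u-1)h_u^-\le\big(-\sigma+\delta+\Lambda(r^{L-1}+\delta)\big)h\le-\frac\sigma2h .
$$

The same connectors cause such flips at total rate at least $rw(v,u)$.

Since $\delta w(u,v)\le\kappa w(v,u)$, the contribution of the pair $(u,v)$ is at most

$$
\frac2{r^2}\Big(w(u,v)\,m_v(0)h_v^+-\kappa\,w(v,u)\,h\Big).
$$

Now $m_v(0)h_v^+=\sum_SW_\xi(S)\Phi(S+v)$. So the whole third group contributes at most

$$
\frac2{r^2}\sum_SW_\xi(S)\sum_{(u,v)\in\mathcal C}\Big(w(u,v)\Phi(S+v)-\kappa\,w(v,u)\Phi(S)\Big). \tag{3.4}
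$$

If $W_\xi(S)>0$, then $S$ contains every mutant node and no resident node. Thus $\mathcal C\subset\partial S$, and every pair in $\partial S\setminus\mathcal C$ contains a mixed node. By (3.2), (A4) and (2.1), the inner sum in (3.4) is at most

$$
\kappa\,\Phi(S)\sum_{(u,v)\in\partial S\setminus\mathcal C}w(v,u)\le\kappa\,\Phi(S)\,\frac{\nu M}{L}.
$$

As $2\kappa\le r^2$, the expression (3.4) is at most $\nu Mh/L$.

Adding the three groups and using (3.1), we obtain

$$
\Omega h\le\nu h\Big(-\frac\varepsilon2+\frac{7\Lambda M}{r^2L}\Big)\le0.\qquad\square
$$

The same potential gives a lower bound in a single clique. Put $t_0=32/(\varepsilon\sigma)$. By (3.1), $2Mt_0\le L$.

**Lemma 3.3.** *Let the vertices of $Q_v$ flip at the rates $c$, while the configuration outside $Q_v$ is a prescribed piecewise constant function of time. From any state with at least one mutant, $Q_v$ is entirely mutant at some moment within time $t_0$ with probability at least $\sigma r^{\ell_v}/4$.*

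*Proof.* Write $\ell=\ell_v$, and suppose that the initial number $j$ of mutants satisfies $0<j<\ell$. Let $J_t$ now denote the number of mutants in the present process, let $\zeta$ be its hitting time of $\{0,\ell\}$, and let $F=\{J_\zeta=\ell\}$.

The functions $g^\pm=\alpha\pm\varepsilon\chi$ satisfy $|g^\pm|\le2m$, so a flip changes either of them by at most $4m/r$. By Lemma 3.1, (A3) and (3.1), at mixed states and for every outside configuration,

$$
\Omega g^+\le-\varepsilon m+\frac{8M}{r^2L}m\le-\frac\varepsilon2m,\qquad \Omega g^-\ge\frac\varepsilon2m .
$$

Optional stopping for $g^+$ gives

$$
\mathbb E\int_0^\zeta m(J_t)\,dt\le\frac{4m(j)}{\varepsilon}.
$$

In particular $\zeta<\infty$ almost surely. It also shows that, on $\{\zeta>t\}$, the conditional probability of $F$ given the past is at most $2m(J_t)$. Consequently

$$
\mathbb E[\zeta;F]=\int_0^\infty\mathbb P(\zeta>t,F)\,dt\le\frac{8m(j)}{\varepsilon}.
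$$

Since $\alpha(j)\ge m(j)-m(0)\ge\sigma m(j)$, optional stopping for $g^-$ gives

$$
\mathbb P(F)\ge g^-(j)\ge(\sigma-\delta)m(j)\ge\sigma m(j)/2.
$$

By Markov's inequality, $\mathbb P(F,\zeta\le t_0)\ge\sigma m(j)/4\ge\sigma r^\ell/4$. $\square$

A *schedule* consists of a root $o\in U$, an interval $[a_v,b_v]\subset[0,\infty)$ of length at least $L$ for each node $v$, and a neighbor $p(v)$ of each $v\ne o$. We require

$$
a_o=0,\qquad b_{p(v)}\le a_v,\qquad w(p(v),v)(b_v-a_v)\le r^{-L}\quad(v\ne o).
$$

One should think of $Q_v$ as being captured from $Q_{p(v)}$ during $[a_v,b_v]$. Define the *exposure* of $v$ by

$$
X_v=\sum_{u\sim v}w(u,v)\,(b_u-a_v)^+ .
$$

**Theorem 3.4.** *For every schedule and every $y\in Q_o$,*

$$
\rho(\{y\})\ge\Big(\frac{r\sigma}{64}\Big)^{|U|}r^N\prod_{v\ne o}w(p(v),v)(b_v-a_v)\ \prod_{v\in U}\mathrm e^{-X_v/r}.
$$

*Proof.* Construct $(\xi_t)$, with $\xi_0=\{y\}$, from independent marked Poisson clocks at the vertices and a monotone update rule. This is possible by attractiveness; see Chapter III of [15].

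With the same clocks and initial state, construct an auxiliary process $(\eta_t)$. Its vertices in $Q_v$ use the same update rule, but they regard each other clique $Q_u$ as entirely resident before time $b_u$ and entirely mutant afterwards. The restrictions of $\eta$ to different cliques are independent. Hence so are the events

$$
E_v=\{\eta_t\equiv1\text{ on }Q_v\text{ for all }t\ge b_v\}.
$$

On $\bigcap_vE_v$, the configuration that an auxiliary vertex reads at time $t$ is dominated by $\eta_{t-}$. Induction over the clock rings then gives $\eta_t\le\xi_t$ for all $t$. Therefore

$$
\rho(\{y\})\ge\prod_v\mathbb P(E_v).
$$

Fix $v\ne o$ and write $w=w(p(v),v)$. Then $wt_0\le Mt_0/L\le1/2$. The interval $[a_v,b_v]$ contains at least $(b_v-a_v)/(4t_0)$ disjoint subintervals of length $2t_0$.

During each subinterval, $Q_{p(v)}$ is regarded as mutant. By (A4), whatever the past, $Q_v$ contains a mutant at some moment of the first half with probability at least $1-\mathrm e^{-rwt_0}\ge rwt_0/2$. By Lemma 3.3, it is then entirely mutant at some moment of the subinterval with conditional probability at least $\sigma r^{\ell_v}/4$.

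It follows that $Q_v$ is entirely mutant at some moment of $[a_v,b_v]$ with probability at least

$$
1-\exp\Big(-\frac{r\sigma}{32}w(b_v-a_v)r^{\ell_v}\Big)\ge\frac{r\sigma}{64}\,w(b_v-a_v)\,r^{\ell_v}.
$$

The last step uses $w(b_v-a_v)r^{\ell_v}\le1$. For the root, Lemma 3.3 gives the bound $\sigma r^{\ell_o}/4$ directly, since $t_0\le L\le b_o$.

Once $Q_v$ is entirely mutant, (A4) bounds its flip rate at time $t$ by $r^{-1}\sum_{u\sim v}w(u,v)1_{\{t<b_u\}}$. So it never flips again with conditional probability at least $\mathrm e^{-X_v/r}$. Multiplying these estimates over $v$ proves the theorem. $\square$

## 4. Fixation probabilities and vertex covers

Write $\tau(\Gamma)$ for the least size of a vertex cover of a graph $\Gamma$. We use the following consequence of the PCP theorem. It is due to Alimonti and Kann [1], and explicit constants were obtained by Chlebík and Chlebíková [6].

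> There is $\gamma>0$ such that it is NP-hard to estimate $\tau(\Gamma)$ within an additive error $\gamma n$, given a cubic graph $\Gamma$ on $n$ vertices.

The additive and multiplicative forms of this statement are equivalent, because $n/2\le\tau(\Gamma)\le n$.

### 4.1. The construction

Let $\Gamma$ be a connected cubic graph with $n$ vertices, and hence $3n/2$ edges. The skeleton has nodes $\mathsf t_x,\mathsf v_x$ for each vertex $x$ of $\Gamma$, and nodes $\mathsf s_e,\mathsf c_e$ for each edge $e$. Its edges are listed in the first column of the table below. It is connected, has $5n$ nodes, and has maximum degree $7$.

Let $B\ge4$ be an integer, and put

$$
M=7B^3,\qquad A=5/\kappa,\qquad \Lambda=AB^3.
$$

Take $L$ large enough for (3.1), which implies $L\ge\max(M,2/r)$. The clique sizes are as follows.

- For the birth–death updating, nodes of types $\mathsf t,\mathsf v,\mathsf c,\mathsf s$ have sizes $L,\ LB,\ LB,\ LB^3$, respectively.
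- For the death–birth updating, they have sizes $LB^3,\ LB^2,\ LB^2,\ L$, respectively.

The table gives the numbers of connectors. By Propositions 2.1 and 2.2, both mechanisms then lead to the same values of $q(u,v):=Lw(u,v)$.

| $(u,v)$ | $k_{uv}$, birth–death | $k_{uv}$, death–birth | $q(u,v)$ | $q(v,u)$ |
|---|---|---|---|---|
| $(\mathsf t_x,\mathsf t_y)$, $xy$ an edge | $1$ | $B^3$ | $1$ | $1$ |
| $(\mathsf t_x,\mathsf v_x)$ | $1$ | $B^2$ | $1$ | $B^{-1}$ |
| $(\mathsf v_x,\mathsf c_e)$, $x\in e$ | $1$ | $B$ | $B^{-1}$ | $B^{-1}$ |
| $(\mathsf t_x,\mathsf s_e)$, $x\in e$ | $B^3$ | $B^3$ | $B^3$ | $1$ |
| $(\mathsf s_e,\mathsf c_e)$ | $B$ | $1$ | $B^{-2}$ | $1$ |

Condition (2.1) holds. The resulting graph $G_\Gamma$ is connected and simple. Its degrees are at most $LB^3$, and it has $N\le5nLB^3$ vertices.

The idea behind the design is as follows. Once $\mathsf t_x$ has been captured, the nearby nodes $\mathsf s_e$ and $\mathsf c_e$ must be captured promptly. A node $\mathsf c_e$ can be captured efficiently only from some $\mathsf v_x$ with $x\in e$. But $\mathsf v_x$ contributes an extra factor $B$ if its capture can be left until later. It therefore pays to capture early as few of the $\mathsf v_x$ as will cover the edges.

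**Proposition 4.1.** *Put $K=5\log\big(64/(r^4\sigma)\big)+85/r$. Under either updating mechanism,*

$$
\frac1N\,\mathrm e^{-Kn}\le\frac{f_r(G_\Gamma)}{r^N\,B^{4n-\tau(\Gamma)}}\le\frac{2\Lambda}{r}\,\mathrm e^{Kn}.
$$

It is essential that $K$ depends on neither $B$ nor $L$.

### 4.2. Proof of the upper bound in Proposition 4.1

For $S\subset U$, let $\Gamma_S$ be the subgraph of $\Gamma$ formed by the edges $e=xy$ for which none of $\mathsf c_e,\mathsf v_x,\mathsf v_y$ lies in $S$. Give nodes of types $\mathsf t,\mathsf s,\mathsf v,\mathsf c$ the weights $g_v=0,\,3,\,1,\,-1$, respectively. Define

$$
\Phi(S)=A^{|U\setminus S|}\,B^{\,\sum_{v\notin S}g_v-\tau(\Gamma_S)} .
$$

Then $\Phi(U)=1$ and $\Phi(\varnothing)=A^{5n}B^{4n-\tau(\Gamma)}$.

For $v\notin S$, put $d_v=\tau(\Gamma_S)-\tau(\Gamma_{S+v})$. Adding $v$ to $S$ deletes at most one edge, or the edges at one vertex. So $d_v\in\{0,1\}$, and $d_v=0$ for types $\mathsf t$ and $\mathsf s$. The ratio

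$$
\Phi(S+v)/\Phi(S)=A^{-1}B^{d_v-g_v}
$$

therefore lies in $[\Lambda^{-1},\Lambda]$.

Define the *load* of $(u,v)\in\partial S$ as $q(u,v)B^{d_v-g_v}$, and its *capacity* as $q(v,u)$. Since $A=5/\kappa$, inequality (3.2) says that the total load is at most five times the total capacity. In the following cases, the load of a pair is at most its own capacity.

| types of $(u,v)$ | load at most | capacity |
|---|---|---|
| $(\mathsf t,\mathsf t)$ | $1$ | $1$ |
| $(\mathsf t,\mathsf s)$ | $1$ | $1$ |
| $(\mathsf s,\mathsf t)$ | $1$ | $B^3$ |
| $(\mathsf v,\mathsf t)$ | $B^{-1}$ | $1$ |
| $(\mathsf c,\mathsf s)$ | $B^{-3}$ | $B^{-2}$ |
| $(\mathsf s,\mathsf c)$ | $1$ | $1$ |
| $(\mathsf c,\mathsf v)$ | $B^{-1}$ | $B^{-1}$ |
| $(\mathsf t,\mathsf v)$ with $d_v=0$ | $B^{-1}$ | $B^{-1}$ |

We charge each of these pairs to itself. Two cases remain.

*The pair is $(\mathsf t_x,\mathsf v_x)$ with $d_{\mathsf v_x}=1$.* Its load is $1$. Some edge $e\ni x$ belongs to $\Gamma_S$, so $\mathsf c_e\notin S$. The path $\mathsf t_x,\mathsf s_e,\mathsf c_e$ starts in $S$ and ends outside it. One of its steps therefore lies in $\partial S$, and that step has capacity $1$. We charge the load to that step.

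*The pair is $(\mathsf v_x,\mathsf c_e)$.* As $\mathsf v_x\in S$, the edge $e$ is not in $\Gamma_S$. Hence $d_{\mathsf c_e}=0$ and the load is $1$. One of the steps of the path $\mathsf v_x,\mathsf t_x,\mathsf s_e,\mathsf c_e$ lies in $\partial S$, and it has capacity $1$. We charge the load to that step.

Counting its own charge, a pair $(\mathsf v_x,\mathsf t_x)$ is charged at most four times, a pair $(\mathsf t_x,\mathsf s_e)$ at most three times, and a pair $(\mathsf s_e,\mathsf c_e)$ at most five times. Every other pair is charged at most once. No charge exceeds the capacity of the pair that receives it, so (3.2) holds.

Theorem 3.2 now gives

$$
f_r(G_\Gamma)\le\frac{2\Lambda}{r}\,(A/r)^{5n}\,r^NB^{4n-\tau(\Gamma)}.
$$

Finally, $5\log(A/r)=5\log\big(40/(r^4\sigma)\big)\le K$. $\square$

### 4.3. Proof of the lower bound in Proposition 4.1

Let $Y$ be a minimum vertex cover of $\Gamma$, and fix a vertex $x_0$. Let $D(x)$ be the distance in $\Gamma$ from $x_0$ to $x$. For an edge $e=xy$, put $D(e)=\max(D(x),D(y))$. Thus $D(x)\le D(e)\le D(x)+1$ whenever $x\in e$.

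We use the following schedule with root $\mathsf t_{x_0}$. Times are given in units of $L$.

| node $v$ | interval | $p(v)$ | $w(p(v),v)(b_v-a_v)$ |
|---|---|---|---|
| $\mathsf t_x$ | $[D(x),\,D(x)+1]$ | $\mathsf t_y$ with $y\sim x$, $D(y)=D(x)-1$ | $1$ |
| $\mathsf v_x$, $x\in Y$ | $[D(x)+1,\,D(x)+2]$ | $\mathsf t_x$ | $1$ |
| $\mathsf s_e$ | $[D(e)+1,\,D(e)+2]$ | $\mathsf t_x$ with $x\in e$ | $B^3$ |
| $\mathsf c_e$ | $[D(e)+2,\,D(e)+3]$ | $\mathsf v_x$ with $x\in e\cap Y$ | $B^{-1}$ |
| $\mathsf v_x$, $x\notin Y$ | $[D(x)+4,\,D(x)+4+B]$ | $\mathsf t_x$ | $B$ |

The last two columns do not apply to the root. In every row $b_{p(v)}\le a_v$, and $B^3\le\Lambda\le r^{-L}$ by (3.1). So this is a schedule. The product of the last column over all nodes other than the root is

$$
B^{9n/2}\,B^{-3n/2}\,B^{n-\tau(\Gamma)}=B^{4n-\tau(\Gamma)}.
$$

We next bound the exposures, using $B\ge4$.

- For $\mathsf t_x$, each of the three neighbors of type $\mathsf t$ contributes at most $2$, and each of the three of type $\mathsf s$ at most $3$. The node $\mathsf v_x$ contributes at most $(B+4)/B\le2$.
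- For $\mathsf s_e$, both neighbors of type $\mathsf t$ have finished by time $a_{\mathsf s_e}$ and contribute nothing. The node $\mathsf c_e$ contributes $2$.
- For $\mathsf v_x$ with $x\in Y$, only the three nodes $\mathsf c_e$ contribute, each at most $3/B$.
- For $\mathsf c_e$, only a node $\mathsf v_x$ with $x\in e\setminus Y$ can contribute. There is at most one such node, and it contributes at most $(B+2)/B$.
- For $\mathsf v_x$ with $x\notin Y$, the exposure is zero.

Hence $X_v\le17$ for all $v$. By Theorem 3.4, every vertex $y$ of the root clique satisfies

$$
\rho(\{y\})\ge\Big(\frac{r\sigma}{64}\Big)^{5n}\mathrm e^{-85n/r}\,r^NB^{4n-\tau(\Gamma)}\ge \mathrm e^{-Kn}\,r^NB^{4n-\tau(\Gamma)} .
$$

Since $f_r(G_\Gamma)\ge\rho(\{y\})/N$, the lower bound follows. $\square$

### 4.4. Proofs of Theorem 1 and its corollaries

Choose an integer $B\ge4$ with $\log B\ge(K+3)/\gamma$, and then choose $L$ as in Section 4.1. Both depend only on $r$. Put

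$$
\Delta=LB^3,\qquad \theta=\frac1{5LB^3}.
$$

For a connected cubic graph $\Gamma$ on $n$ vertices, $G_\Gamma$ can be built in polynomial time, and $\theta N\le n$.

Suppose that we are given $\hat f$ as in Theorem 1 for $G_\Gamma$. By Proposition 4.1, for all $n$ larger than some constant $n_0$,

$$
\big|\log\hat f-N\log r-(4n-\tau(\Gamma))\log B\big|\le(K+2)n .
$$

We can evaluate $\log\hat f-N\log r$ up to an error $n/2$. As $N/n$ is bounded, this needs only a fixed rational approximation of $\log r$. We thus obtain $\tau(\Gamma)$ up to an error $(K+3)n/\log B\le\gamma n$.

For a general cubic graph, apply this procedure to each connected component with more than $n_0$ vertices. Solve the other components by exhaustive search, and add the results. The total error is at most $\gamma n$, so we have solved an NP-hard problem. This proves Theorem 1.

An FPRAS for some $r<1$ would now give $\mathrm{NP}\subset\mathrm{BPP}$, and hence $\mathrm{NP}=\mathrm{RP}$. With the algorithm of [8] for $r\ge1$, this proves Corollary 1.

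By (1.2), an estimate of $\log(1/f_r(G))$ with relative error at most $\theta/(2\log(1+\Delta/r))$ has additive error at most $\theta N/2$. It would solve the problem in Theorem 1, which proves Corollary 2. $\square$

**Remark 4.2.** For $r\in[1/2,1)$ we have $K=5\log(1/\sigma)+O(1)$. So $B$, $M$ and $\Lambda$ can be taken polynomial in $1/(1-r)$, and by (3.1) the same is true of $L$. Thus $\Delta$ and $1/\theta$ in Theorem 1 grow only polynomially as selection becomes weak.

## 5. Proofs of Propositions 2.1 and 2.2

For both rates in (1.1), adding mutants increases the rate of a flip to $1$ and decreases the rate of a flip to $0$. The constant configurations are absorbing, and since $G$ is connected they can be reached from every state. Hence (A1) holds in both cases. The bounds on $w(u,v)$ required in (A4) follow from (2.1).

### 5.1. Proof of Proposition 2.1

On an isolated clique of size $\ell$, the number of mutants moves from $j$ down at rate

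$$
\mu_j=\frac{j(\ell-j)}{\ell-1},
$$

and up at rate $r\mu_j$. The function $m(j)=r^{\ell-j}$ is harmonic and satisfies (A2).

The connectors alter the rates in $Q_v$ in two ways. First, a port in $Q_v$ has degree $\ell_v$ in place of $\ell_v-1$. This changes its action on each of the other $\ell_v-1$ vertices of the clique by at most $1/(\ell_v(\ell_v-1))$. Second, a connector from $Q_u$ adds at most $1/\ell_u$ to the flip rate of its endpoint in $Q_v$. With at most $M$ ports, the total change is at most $2M/L$. This gives (A3).

If $v$ is pure, a vertex of $Q_v$ can flip only through a discordant connector. When that connector comes from $Q_u$, the rate is $r/\ell_u$ or $1/\ell_u$. This gives (A4) with $w(u,v)=k_{uv}/\ell_u$. $\square$

### 5.2. Proof of Proposition 2.2

The chain on an isolated clique is explicitly solvable; see also [13]. Put $s=1-r$ and $Z_j=\ell-1-sj$. From $j$, the number of mutants moves up and down at the respective rates

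$$
\beta_j=\frac{rj(\ell-j)}{Z_j},\qquad \mu_j=\frac{j(\ell-j)}{Z_{j-1}}\ge\frac{j(\ell-j)}{\ell}.
$$

Define

$$
m(j)=\frac{\ell-sj}{r\ell}\,r^{\ell-j}.
$$

Then $m(\ell)=1$ and $m(0)=r^{\ell-1}$. Moreover,

$$
m(j+1)-m(j)=\frac{sZ_j\,r^{\ell-j-1}}{r\ell}.
$$

It follows that $\beta_j\big(m(j+1)-m(j)\big)=\mu_j\big(m(j)-m(j-1)\big)$, so $m$ is harmonic.

For $0\le j<\ell$,

$$
\frac{m(j+1)}{m(j)}=\frac1r\Big(1-\frac{s}{\ell-sj}\Big).
$$

Since $\ell-sj\ge r\ell\ge2$ and $s=\sigma(1+\sqrt r)\le2\sigma$, this ratio lies in $[r^{-1/2},r^{-1}]$. Hence (A2) holds.

The connectors change the flip rates only at ports. A port in $Q_v$ has one additional neighbor. That neighbor is selected as the parent with probability at most

$$
\frac1{1+r(\ell_v-1)}\le\frac1{rL},
$$

and the flip rate changes by no more than this probability. Summing over the ports gives (A3).

If $v$ is pure, only ports with a discordant connector can flip. The rate is $r/(r+\ell_v-1)$ when $v$ is resident, and $1/(1+r(\ell_v-1))$ when $v$ is mutant. Both numbers lie in $[r/\ell_v,\,1/(r\ell_v)]$. This gives (A4) with $w(u,v)=k_{uv}/\ell_v$. $\square$
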